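\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\BH}{\mathrm{BH}}
\title{Dimension-Free Bounds for the Weyl Constant\\ of Anisotropic and Finsler Volume Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^N$ be a closed manifold, and let $\Phi$ be a continuous even
convex integrand with Wulff shapes $W_x$. We compare the leading
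coefficient of the $p$-widths of $\Phi$ with
$N(\int_M|W_x|^{1/(N-1)})^{(N-1)/N}$. We prove an upper bound for every
$\Phi$, and a matching lower bound when the Wulff shapes contain
zonoids of comparable volume radius. The constants do not depend on
the dimension.

As an application, we determine the Weyl constant of every closed
reversible Finsler manifold up to a universal factor, for both the
Holmes--Thompson and the Busemann--Hausdorff area. In the first case it
is governed by the least isoperimetric ratio of the dual unit balls,
and in no dimension $N\ge3$ is it given by the volume alone. The proof
combines random partitions by Wulff shapes with a Borsuk--Ulam argument
and the Brascamp--Lieb inequality.
\end{abstract}

\section{Introduction}

Let $(M^N,g)$ be a closed connected Riemannian manifold with $N\ge2$.
An \emph{integrand} is a continuous function $\Phi$ on $TM$ whose
restriction to each tangent space is a norm. It assigns to a
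Caccioppoli set $E$ the energy
\[
P_\Phi(E)=\int_{\partial^*E}\Phi(x,\nu_E)\dd\mathcal H^{N-1}.
\]
The \emph{Wulff shape} $W_x\subset T_xM$ is the convex body with
support function $\Phi(x,\cdot)$. The min--max values
$\omega_p(M,\Phi)$ of $P_\Phi$ over $p$-sweepouts form the
\emph{volume spectrum} of $\Phi$. We study the leading coefficients
\[
a^-(M,\Phi)=\liminf_{p\to\infty}\frac{\omega_p(M,\Phi)}{p^{1/N}},
\qquad
a^+(M,\Phi)=\limsup_{p\to\infty}\frac{\omega_p(M,\Phi)}{p^{1/N}}.
\]

For the area functional, the volume spectrum was introduced by Gromov
\cite{Gro88,Gro03}, and its growth rate $p^{1/N}$ is due to Gromov and
Guth \cite{Gut09}. Liokumovich, Marques and Neves \cite{LMN18} proved
Gromov's conjectured Weyl law: both coefficients equal a dimensional
constant times $\Vol(M)^{(N-1)/N}$. The first question in
\cite[Section~1.5]{LMN18} asks for this constant. Chodosh and
Mantoulidis \cite{CM23} showed that it is $\sqrt\pi$ for surfaces. Its
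value is unknown in higher dimensions.

De Rosa and Halavati \cite{DH26} recently proved a Weyl law for
anisotropic energies. Here the single unknown number becomes an
unknown function on the space of norms, and one would like to know
which invariant of a norm it measures. John's theorem compares it with
the Euclidean constant, but only up to a factor $\sqrt N$. For Finsler
manifolds the question is whether the limit is still a universal
multiple of $\Vol^{(N-1)/N}$, and if not, what replaces the volume.

In this paper we answer the Finsler question up to a universal factor.
We deduce the answer from an estimate for general integrands, in terms
of
\[
J(M,\Phi)=\int_M|W_x|^{1/(N-1)}\dd V_g .
\]
Our main result is the following.

\begin{theorem}[Size of the anisotropic Weyl constant]\label{thm:main}
Let $\Phi$ be an integrand on $M^N$.
\begin{enumerate}[label=(\roman*)]
\item We have $a^+(M,\Phi)\le\frac32\,N\,J(M,\Phi)^{(N-1)/N}$.
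\item Let $\alpha>0$, and suppose that each $W_x$ contains a centered
zonoid $Z_x$ with $|Z_x|^{1/N}\ge\alpha|W_x|^{1/N}$. Then
$a^-(M,\Phi)\ge\frac{\alpha}{23}\,N\,J(M,\Phi)^{(N-1)/N}$.
\end{enumerate}
\end{theorem}

No smoothness or ellipticity is assumed, so crystalline energies are
included. The hypothesis of (ii) holds with a universal $\alpha$ for
all unconditional norms, and for both standard areas of every
reversible Finsler metric.

For a convex body $K$ in a Euclidean space, let $\iota(K)$ be the least
surface area of a volume-preserving linear image of $K$, divided by
the surface area of the ball of the same volume.

\begin{theorem}[The Weyl constant of a Finsler manifold]\label{thm:finsler}
Let $F$ be a continuous reversible Finsler metric on $M^N$, with dual
unit balls $K_x\subset T_x^*M$.
\begin{enumerate}[label=(\roman*)]
\item Put
$I=\bigl(\int_M\iota(K_x)^{N/(N-1)}\dd\Vol_{\HT}\bigr)^{(N-1)/N}$.
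The Holmes--Thompson area satisfies
\[
\tfrac1{12}\sqrt N\,I\le a^-(M,\Phi_{\HT})\le a^+(M,\Phi_{\HT})
\le8\sqrt N\,I .
\]
\item There are universal constants $c,C>0$ such that the
Busemann--Hausdorff area satisfies
\[
c\sqrt N\le\frac{a^\pm(M,\Phi_{\BH})}{\Vol_{\BH}(M)^{(N-1)/N}}
\le C\sqrt N .
\]
\end{enumerate}
\end{theorem}

Thus the Holmes--Thompson Weyl constant of a manifold of unit volume
ranges from order $\sqrt N$ to order $N$. It fails to be universal in
every dimension $N\ge3$ (Corollary~\ref{cor:nonuniversal}). Part (ii)
uses the solution of Bourgain's slicing problem by Klartag and Lehec
\cite{KL25}, and the proof shows that it is equivalent to that theorem.

These results have two limitations. We do not compute the exact value
of any Weyl constant. We also do not know whether the zonoid hypothesis
can be removed from Theorem~\ref{thm:main}(ii) with a constant
independent of $N$.

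For the upper bound, we follow the principle of Guth's
bend-and-cancel construction \cite{Gut09}. Every member of our family
lies in the walls of a fixed partition, apart from at most $p$ cuts.
To obtain the right dependence on $N$ and $W_x$, we take a partition
generated by random translates of the Wulff shape. Partitions of this
kind were used to construct economical foams by Kindler, O'Donnell,
Rao and Wigderson \cite{KORW08} and by Alon and Klartag \cite{AK09}.
See Naor \cite{Nao24} for their role in general normed spaces.

For the lower bound, we use the Borsuk--Ulam theorem, as do Gromov and
Guth. We choose a member of the sweepout whose Fourier coefficients
vanish on a prescribed set, and we deduce that its energy is large.
This step is in the spirit of Ledoux's proof of Buser's inequality
\cite{Led94}. The main point is the choice of the set of frequencies.
It is a sublevel set of a logarithmic symbol built from the generating
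measure of the zonoid. We estimate its volume by Ball's method
\cite{Bal89,Bal91a}, which applies the Brascamp--Lieb inequality in
isotropic position.

Section~\ref{sec:prelim} fixes notation and collects facts about
sweepouts and zonoids. The two halves of Theorem~\ref{thm:main} are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.
Section~\ref{sec:finsler} treats Finsler manifolds. The appendix
contains an approximation argument for isotropic measures.

\section{Variational and convex-geometric preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We use the following notation.
\begin{itemize}[itemsep=2pt]
\item $|A|$ is the Lebesgue measure of $A$, and $b_N$ is the volume of
the Euclidean unit ball in $\R^N$. Recall that
$b_N^{1/N}\le\sqrt{2\pi e/N}$.
\item $h_W(\nu)=\max_{w\in W}w\cdot\nu$ is the support function of a
centered symmetric convex body $W\subset\R^N$. We write $P_W$ for the
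energy with constant integrand $h_W$, and $P_W(E;U)$ for the energy in
an open set $U$.
\item For a rectifiable hypersurface $\Gamma$ with unit normal $\nu$,
we put $A_W(\Gamma)=\int_\Gamma h_W(\nu)\dd\mathcal H^{N-1}$.
\item $\chi_E$ is the function equal to $1$ on $E$ and to $-1$ off $E$.
\end{itemize}
On $\partial W$ we have $h_W(\nu)=x\cdot\nu$ almost everywhere. The
divergence theorem therefore gives
\begin{equation}\label{eq:wulff}
A_W(\partial(rW))=N|W|r^{N-1}.
\end{equation}

An invertible linear map $L$ transforms $\nu\dd\mathcal H^{N-1}$ by the
matrix $|\det L|\,L^{-\top}$. Hence
\begin{equation}\label{eq:linear}
P_{LW}(LE)=|\det L|\,P_W(E).
\end{equation}
Now consider a coordinate chart $y$, with differential $L$ at $x$. In
this chart $P_\Phi$ is a Euclidean anisotropic energy with Wulff shape
$\widetilde W_y=|\det L|^{-1}LW_x$. In particular,
\begin{equation}\label{eq:density}
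|\widetilde W_y|^{1/(N-1)}\dd y=|W_x|^{1/(N-1)}\dd V_g .
\end{equation}
Both $J(M,\Phi)$ and the hypothesis of Theorem~\ref{thm:main}(ii) can
therefore be read in any chart.

Let $U$ be an open subset of a chart. We say that $\Phi$ is
\emph{$\eps$-close to $W$ on $U$} if $W=\widetilde W_{y_0}$ for some
$y_0\in U$ and
\[
(1+\eps)^{-1}W\subset\widetilde W_y\subset(1+\eps)W
\qquad\text{for all }y\in U.
\]
By continuity, this holds on every sufficiently small $U$ in a fixed
compact subset of the chart.

\subsection{Sweepouts and widths}

Let $\mathcal C(M)$ be the space of Caccioppoli sets with the $L^1$
topology. Let $\mathcal Z(M)$ be the space of their mod~$2$ boundaries,
with the flat topology. The boundary map
$\mathcal C(M)\to\mathcal Z(M)$ is a double cover whose deck
transformation is $E\mapsto M\setminus E$. Its class $\bar\lambda$
generates $H^1(\mathcal Z(M);\mathbb Z_2)$; see
\cite[Section~5]{MN21}.

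\begin{definition}[Widths]
A \emph{$p$-sweepout} is a continuous map $\Psi:X\to\mathcal Z(M)$ on a
finite complex such that $\Psi^*\bar\lambda^p\ne0$ and
\[
\lim_{\rho\downarrow0}\ \sup_{\theta\in X,\ x\in M}
\|\Psi(\theta)\|(B_\rho(x))=0 .
\]
The \emph{$p$-width} $\omega_p(M,\Phi)$ is the infimum, over all
$p$-sweepouts, of $\sup\{P_\Phi(E):\partial E\in\Psi(X)\}$.
\end{definition}

\begin{lemma}[Borsuk--Ulam]\label{lem:BU}
Let $\Psi$ be a $p$-sweepout, and let
$\varphi_1,\dots,\varphi_p\in L^\infty(M)$ be real functions. Then
there is a set $E$ with $\partial E\in\Psi(X)$ and
$\int_M\chi_E\varphi_i\dd V_g=0$ for every $i$.
\end{lemma}

\begin{proof}
Otherwise the normalized vector of these integrals is an equivariant
continuous map from the induced double cover of $X$ to $S^{p-1}$. Then
$\Psi^*\bar\lambda$ is pulled back from $\R P^{p-1}$, so its $p$-th
power vanishes.
\end{proof}

\subsection{Zonoids and isotropic measures}

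A \emph{centered zonoid} is a convex body $Z\subset\R^N$ such that
\begin{equation}\label{eq:zonoid}
h_Z(\nu)=\int_{S^{N-1}}|u\cdot\nu|\dd\mu(u)
\end{equation}
for a finite even measure $\mu$, called its generating measure. We
call $\mu$ \emph{isotropic} if $\int u\otimes u\dd\mu$ is the identity.
In that case $\mu$ has total mass $N$.

We need two results of Ball.

\begin{proposition}\label{prop:ball}
Let $\mu$ be isotropic, and let $Z$ be given by \eqref{eq:zonoid}.
\begin{enumerate}[label=(\roman*)]
\item For every positive, continuous, integrable function $f$ on $\R$,
\[
\int_{\R^N}\exp\Bigl(\int\log f(u\cdot\xi)\dd\mu(u)\Bigr)\dd\xi
\le\Bigl(\int_\R f\Bigr)^N .
\]
\item We have $|Z|\ge2^N$.
\end{enumerate}
\end{proposition}

For finitely supported $\mu$, part (i) is the geometric Brascamp--Lieb
inequality \cite{Bal89}, and part (ii) is the volume estimate for
zonotopes in \cite{Bal91a}. Appendix~\ref{app:approx} reduces the
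general case to this one.

For a zonoid with generating measure $\mu$, define
\[
m(Z)=\inf_{L\in SL_N(\R)}\int|Lu|\dd\mu(u).
\]
The position in the next lemma goes back to Petty \cite{Pet61} and
Lewis \cite{Lew78}.

\begin{lemma}\label{lem:position}
Every centered zonoid $Z$ has a linear image $Z'$ whose generating
measure is isotropic. This image satisfies
$|Z'|^{1/N}\le\sqrt{2\pi e}$. Moreover,
\begin{equation}\label{eq:m-volume}
2\,m(Z)\le N|Z|^{1/N}\le\sqrt{2\pi e}\;m(Z).
\end{equation}
\end{lemma}

\begin{proof}
We have $\int|Lu|\dd\mu\ge\|L\|\min_{S^{N-1}}h_Z$, so the infimum is
attained at some $L$. The zonoid $LZ$ is generated by the image $\mu'$
of $|Lu|\dd\mu$ under $u\mapsto Lu/|Lu|$. The mass of $\mu'$ is $m(Z)$.
Varying $L$ to $e^{tB}L$ gives $\int u\cdot Bu\dd\mu'=0$ for every
traceless matrix $B$. Hence $N\mu'/m(Z)$ is isotropic. It generates
$Z'=\frac{N}{m(Z)}LZ$.

By the Cauchy--Schwarz inequality, $h_{Z'}(\nu)\le\sqrt N|\nu|$.
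Together with Proposition~\ref{prop:ball}(ii), this gives
$2\le|Z'|^{1/N}\le\sqrt N\,b_N^{1/N}\le\sqrt{2\pi e}$, which is
\eqref{eq:m-volume}.
\end{proof}

\section{Random partitions and the upper bound}\label{sec:upper}

In this section we construct a partition whose walls have small energy
and whose cells have small cross-sections. We then sweep out the cells
with polynomials in one variable.

\subsection{Partitions by translates of the Wulff shape}

\begin{lemma}[Economical partition]\label{lem:partition}
Let $U\subset\R^N$ be bounded and open, let $W$ be a centered symmetric
convex body, and let $r>0$. There are a set $\Gamma\subset U$,
contained in finitely many boundaries of convex bodies, and finitely
many disjoint open sets $C_i\subset U$ such that
\begin{enumerate}[label=(\roman*)]
\item $U\setminus\Gamma\subset\bigcup_iC_i$;
\item each $C_i$ lies in a translate of $rW$;
\item $A_W(\Gamma)\le N|U|/r$.
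\end{enumerate}
\end{lemma}

\begin{proof}
Regard $U$ as a subset of a cubical flat torus of volume $V$, whose
side is much larger than the diameters of $U$ and $rW$. Let
$x_1,x_2,\dots$ be independent uniform points of the torus, and put
$W_i=x_i+rW$. Almost surely the interiors of finitely many $W_i$ cover
the torus. Set
\[
\Gamma=U\cap\bigcup_i
\Bigl(\partial W_i\setminus\bigcup_{j<i}\operatorname{int}W_j\Bigr),
\qquad
C_i=(U\cap\operatorname{int}W_i)\setminus\bigcup_{j<i}W_j .
\]
Only finitely many of these pieces are nonempty, and (ii) is clear. If
$x\in U\setminus\Gamma$ and $i$ is the first index with $x\in W_i$, then
$x\notin\partial W_i$. Thus $x\in C_i$, which proves (i).

Fix $z\in\partial(rW)$. The point $x_i+z$ is uniform and independent of
$x_1,\dots,x_{i-1}$. It therefore lies in
$U\setminus\bigcup_{j<i}\operatorname{int}W_j$ with probability
$\frac{|U|}{V}\bigl(1-\frac{r^N|W|}{V}\bigr)^{i-1}$. By
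\eqref{eq:wulff} and Fubini's theorem,
\[
\mathbb E\,A_W(\Gamma)\le N|W|r^{N-1}\frac{|U|}{V}
\sum_{i\ge1}\Bigl(1-\frac{r^N|W|}{V}\Bigr)^{i-1}=\frac{N|U|}{r}.
\]
Hence some realization also satisfies (iii).
\end{proof}

\begin{lemma}[Cross-sections]\label{lem:section}
Every affine hyperplane $H$ satisfies
$A_W(H\cap rW)\le\frac12N|W|r^{N-1}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal of $H$. The body $rW$ contains the two cones
over $H\cap rW$ whose vertices are support points in the directions
$\pm\nu$. These cones have disjoint interiors, and their heights add up
to $2rh_W(\nu)$. Comparing volumes gives
$\frac{2r}{N}A_W(H\cap rW)\le r^N|W|$.
\end{proof}

\subsection{Construction of the sweepouts}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\eps>0$. Choose a smooth triangulation so fine that each open
top-dimensional simplex $U_k$ lies in a chart, with $\Phi$ $\eps$-close
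to a body $W_k$ on $U_k$. Measuring volumes in these charts, put
\[
J_\eps=\sum_k|W_k|^{1/(N-1)}|U_k| .
\]
By \eqref{eq:density}, $J_\eps\to J(M,\Phi)$ as $\eps\to0$.

Given $p$, set
\[
s=(J_\eps/p)^{1/N},\qquad r_k=s\,|W_k|^{-1/(N-1)} .
\]
Apply Lemma~\ref{lem:partition} to each triple $(U_k,W_k,r_k)$. Let
$\Gamma$ be the union of the resulting walls and the
$(N-1)$-skeleton. The $\Phi$-energy of $\Gamma$ is at most
\begin{equation}\label{eq:walls}
(1+\eps)NJ_\eps/s+C_\eps ,
\end{equation}
where $C_\eps$ is the energy of the skeleton and does not depend on
$p$. Since $|W_k|r_k^{N-1}=s^{N-1}$, Lemma~\ref{lem:section} shows that
each hyperplane section of each cell has energy at most
\begin{equation}\label{eq:cuts}
\tfrac12(1+\eps)Ns^{N-1}.
\end{equation}

Enumerate all the cells as $C_1,\dots,C_n$. Define a function $\tau$ on
their union by requiring that $\tau|_{C_i}$ be a nonconstant affine
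function of the coordinates, with values in $(i,i+1)$. For
$\theta=(\theta_0,\dots,\theta_p)\in S^p$, let
\[
E_\theta=\bigl\{\theta_0+\theta_1\tau+\dots+\theta_p\tau^p>0\bigr\}.
\]
The level sets of $\tau$ have measure zero. Hence
$\theta\mapsto E_\theta$ is continuous in $L^1$, and
$E_{-\theta}=M\setminus E_\theta$ up to a null set.

A nonzero polynomial of degree at most $p$ has at most $p$ roots. Each
level set of $\tau$ is a hyperplane section of a single cell. The
topological boundary of $E_\theta$ therefore lies in the union of
$\Gamma$ and at most $p$ such sections. In particular, $E_\theta$ has
finite perimeter. For fixed $p$, its perimeter in a ball of radius
$\rho$ is $O(\rho^{N-1})$, uniformly in $\theta$ and in the center.

The map $[\theta]\mapsto\partial E_\theta$ induces the double cover
$S^p\to\R P^p$, so it is a $p$-sweepout. By \eqref{eq:walls} and
\eqref{eq:cuts},
\[
\omega_p(M,\Phi)
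\le(1+\eps)N\Bigl(\frac{J_\eps}{s}+\frac{p\,s^{N-1}}2\Bigr)+C_\eps
=\tfrac32(1+\eps)NJ_\eps^{(N-1)/N}p^{1/N}+C_\eps .
\]
Divide by $p^{1/N}$, let $p\to\infty$, and then let $\eps\to0$.
\end{proof}

\section{Spectral gaps and the lower bound}\label{sec:lower}

In this section we first show that a set in a flat torus has large
energy if enough of its Fourier coefficients vanish. We then transfer
this estimate to $M$.

\subsection{A logarithmic symbol}

Let $\mu$ be an isotropic measure, and let $Z$ be its zonoid. Define
\[
\sigma(\xi)=\int\log\bigl(1+4\pi^2(u\cdot\xi)^2\bigr)\dd\mu(u),
\qquad D=\{\xi\in\R^N:\sigma(\xi)\le N\}.
\]

\begin{lemma}\label{lem:volumeD}
The set $D$ is compact and symmetric, and $|D|\le(e/2)^N$.
\end{lemma}

\begin{proof}
The function $\sigma$ is continuous and even. For $t\ge0$ and
$0\le s\le1$ we have $\log(1+st)\ge s\log(1+t)$. Taking
$s=(u\cdot\xi)^2/|\xi|^2$ and using isotropy gives
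$\sigma(\xi)\ge\log(1+4\pi^2|\xi|^2)$. Thus $D$ is compact.

The function $f(t)=(1+4\pi^2t^2)^{-1}$ has integral $1/2$.
Proposition~\ref{prop:ball}(i) now yields
\[
|D|\le e^N\int_{\R^N}e^{-\sigma}\le e^N2^{-N}.\qedhere
\]
\end{proof}

Let $T=\R^N/\Lambda$ be a flat torus of volume $V$. For $\xi$ in the
dual lattice $\Lambda^*$, write
$\widehat f(\xi)=V^{-1}\int_Tf(x)e^{-2\pi i\xi\cdot x}\dd x$.

\begin{lemma}[Energy controls the symbol]\label{lem:symbol}
For every Caccioppoli set $E\subset T$ and every $R>0$,
\[
\sum_{\xi\in\Lambda^*}|\widehat{\chi_E}(\xi)|^2\,\sigma(\xi/R)
\le\frac{4P_Z(E)}{RV}.
\]
\end{lemma}

\begin{proof}
For a unit vector $u$, put
$P_u=\int_{\partial^*E}|u\cdot\nu_E|\dd\mathcal H^{N-1}$. This is the
total variation of the indicator function of $E$ in the direction $u$.
Hence $|E\triangle(E-su)|\le sP_u$ for all $s>0$. Since
\[
\int_T|\chi_E(x+su)-\chi_E(x)|^2\dd x=4|E\triangle(E-su)|,
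\]
Parseval's identity gives
\begin{equation}\label{eq:translate}
\sum_\xi|\widehat{\chi_E}(\xi)|^2\bigl(1-\cos(2\pi s\,u\cdot\xi)\bigr)
\le\frac{2sP_u}{V}.
\end{equation}
We also use the identity
\[
\int_0^\infty(1-\cos ts)\,e^{-Rs}\,\frac{\mathrm ds}{s}
=\frac12\log\Bigl(1+\frac{t^2}{R^2}\Bigr),
\]
which is checked by differentiating in $t$. All terms in
\eqref{eq:translate} are nonnegative, so we may integrate it term by
term against $e^{-Rs}\,\mathrm ds/s$. We obtain
\[
\frac12\sum_\xi|\widehat{\chi_E}(\xi)|^2
\log\Bigl(1+\frac{4\pi^2(u\cdot\xi)^2}{R^2}\Bigr)\le\frac{2P_u}{RV}.
\]
Finally, integrate in $u$ and use $\int P_u\dd\mu(u)=P_Z(E)$.
\end{proof}

\subsection{The estimate in a cube}

\begin{proposition}\label{prop:cube}
Let $Q\subset\R^N$ be an open parallelepiped, and let $Z$ be a centered
zonoid. For every sufficiently large integer $q$, there is a real
subspace $\mathcal V_q\subset L^\infty(Q)$ of dimension at most $q$
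with the following property. If $E\subset Q$ is a Caccioppoli set and
$\chi_E$ is orthogonal to $\mathcal V_q$ in $L^2(Q)$, then
\begin{equation}\label{eq:cube}
P_Z(E;Q)\ge\frac N{23}\,|Z|^{1/N}|Q|^{(N-1)/N}q^{1/N}.
\end{equation}
\end{proposition}

\begin{proof}
Apply an invertible linear map $L$ to $Q$, $Z$ and $E$. By
\eqref{eq:linear}, both sides of \eqref{eq:cube} are multiplied by
$|\det L|$. By Lemma~\ref{lem:position}, we may therefore assume that
the generating measure of $Z$ is isotropic and that
$|Z|^{1/N}\le\sqrt{2\pi e}$.

Identify opposite faces of $Q$ to obtain a torus $T=\R^N/\Lambda$ of
volume $V=|Q|$. Since $2e\sqrt{2\pi e}<22.5$, we can fix $\eta>0$ with
$2e\sqrt{2\pi e}\,(1+\eta)<23$. Put
\[
R=\frac{2}{e(1+\eta)}\Bigl(\frac qV\Bigr)^{1/N}.
\]
The set $D$ is compact and $\Lambda^*$ has covolume $1/V$, so
\[
\limsup_{R\to\infty}R^{-N}\#(\Lambda^*\cap RD)\le V|D| .
\]
By Lemma~\ref{lem:volumeD}, it follows that
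$\#(\Lambda^*\cap RD)\le q$ for large $q$. Let $\mathcal V_q$ be the
space of real trigonometric polynomials with frequencies in the
symmetric set $\Lambda^*\cap RD$. Its real dimension is at most $q$.

Suppose that $\chi_E\perp\mathcal V_q$. Then $\sigma(\xi/R)>N$ whenever
$\widehat{\chi_E}(\xi)\ne0$. Since
$\sum_\xi|\widehat{\chi_E}(\xi)|^2=1$, Lemma~\ref{lem:symbol} shows
that the energy of $E$ in $T$ is at least $NRV/4$. The identified faces
contribute at most $A_Z(\partial Q)$ to this energy. Consequently
\[
P_Z(E;Q)\ge\frac{N}{2e(1+\eta)}V^{(N-1)/N}q^{1/N}-A_Z(\partial Q).
\]
By the choice of $\eta$, this implies \eqref{eq:cube} for all $q$ above
a threshold that does not depend on $E$.
\end{proof}

\subsection{Passage to closed manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $\eps>0$. Choose finitely many disjoint open coordinate cubes $Q_k$
that cover $M$ up to volume $\eps$, with $\Phi$ $\eps$-close to a body
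$W_k$ on $Q_k$. By hypothesis, $W_k$ contains a centered zonoid $Z_k$
with $|Z_k|^{1/N}\ge\alpha|W_k|^{1/N}$. Put
\[
J_k=|W_k|^{1/(N-1)}|Q_k|,\qquad J_\eps=\sum_kJ_k,\qquad
q_k=\lfloor pJ_k/J_\eps\rfloor .
\]
Then $\sum_kq_k\le p$. By \eqref{eq:density}, $J_\eps\to J(M,\Phi)$ as
$\eps\to0$.

For large $p$, Proposition~\ref{prop:cube} applies to each triple
$(Q_k,Z_k,q_k)$. Extend the resulting functions by zero, and divide
them by the coordinate density of $\mathrm dV_g$. By
Lemma~\ref{lem:BU}, every $p$-sweepout contains a boundary $\partial E$
such that $\chi_E$ satisfies all these orthogonality conditions at
once. For this set,
\[
P_\Phi(E)\ge\frac1{1+\eps}\sum_kP_{Z_k}(E;Q_k)
\ge\frac{\alpha N}{23(1+\eps)}\sum_kJ_k^{(N-1)/N}q_k^{1/N}.
\]
As $p\to\infty$, the last sum is
$(1+o(1))J_\eps^{(N-1)/N}p^{1/N}$. Taking the infimum over sweepouts,
and letting first $p\to\infty$ and then $\eps\to0$, proves the claim.
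\end{proof}

\begin{corollary}[Unconditional norms]
Suppose that each $W_x$ is invariant under all coordinate sign changes
in some basis of $T_xM$. Then Theorem~\ref{thm:main}(ii) holds with
$\alpha=1/e$. In particular, for $\Phi(\nu)=\|\nu\|_{\ell^t}$ on
$T=\R^N/\mathbb Z^N$, with $1\le t\le\infty$,
\[
\tfrac2{23}N^{1/t}\le a^-(T,\Phi)\le a^+(T,\Phi)\le3e\,N^{1/t}.
\]
\end{corollary}

\begin{proof}
Let $W$ be such a body. Choose $y\in W$ with positive coordinates that
maximizes $\prod_iy_i$. The box $Z=\prod_i[-y_i,y_i]$ is a zonoid
contained in $W$. Maximality and symmetry give
$W\subset\{\sum_i|x_i|/y_i\le N\}$. Hence
$|W|\le\frac{N^N}{N!}|Z|\le e^N|Z|$.

For the $\ell^t$ integrand we have $y_i=N^{1/t-1}$, so
$N|Z|^{1/N}=2N^{1/t}$. Apply Theorem~\ref{thm:main} with
$\alpha=(|Z|/|W|)^{1/N}$.
\end{proof}

\section{Weyl constants of Finsler manifolds}\label{sec:finsler}

Let $F$ be a continuous reversible Finsler metric, with unit balls
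$B_x$ and dual unit balls $K_x$. We identify $T_x^*M$ with $T_xM$ using
$g$. For unit vectors $\nu$, the Holmes--Thompson and
Busemann--Hausdorff volumes and areas are given by
\begin{align*}
\mathrm d\Vol_{\HT}&=\frac{|K_x|}{b_N}\dd V_g,&
\Phi_{\HT}(x,\nu)&=\frac{\mathcal H^{N-1}(K_x|\nu^\perp)}{b_{N-1}},\\
\mathrm d\Vol_{\BH}&=\frac{b_N}{|B_x|}\dd V_g,&
\Phi_{\BH}(x,\nu)&=\frac{b_{N-1}}{\mathcal H^{N-1}(B_x\cap\nu^\perp)}.
\end{align*}
Here $K_x|\nu^\perp$ is the orthogonal projection of $K_x$. Both
integrands extend to norms, and the resulting volumes and energies do
not depend on $g$; see \cite{AT04}. We will use
Theorem~\ref{thm:main} together with the identity
\begin{equation}\label{eq:rewrite}
N\,J(M,\Phi)^{(N-1)/N}
=\Bigl(\int_M\bigl(N|W_x|^{1/N}\bigr)^{N/(N-1)}\dd V_g\Bigr)^{(N-1)/N}.
\end{equation}

\subsection{The Holmes--Thompson area}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}(i)]
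Fix $x$, and let $S_K$ be the surface area measure of $K=K_x$. By
Cauchy's projection formula,
\[
\Phi_{\HT}(x,\nu)=\frac1{2b_{N-1}}\int|u\cdot\nu|\dd S_K(u).
\]
Thus $W_x$ is a zonoid, and we may take $\alpha=1$. For
$L\in SL_N(\R)$, the integral $\int|Lu|\dd S_K$ is the surface area of
$L^{-\top}K$. The ball of volume $|K|$ has surface area
$Nb_N(|K|/b_N)^{(N-1)/N}$. Therefore
\[
m(W_x)=\beta_N\,\iota(K)\Bigl(\frac{|K|}{b_N}\Bigr)^{(N-1)/N},
\qquad \beta_N=\frac{Nb_N}{2b_{N-1}}.
\]

The number $1/\beta_N$ is the mean of $|u_1|$ over the unit sphere. The
Cauchy--Schwarz inequality gives $\beta_N\ge\sqrt N$. For a standard
Gaussian vector $G$ we have
$\sqrt{2/\pi}=\mathbb E|G_1|=\mathbb E|G|/\beta_N$, which gives
$\beta_N\le\sqrt{\pi N/2}$. By \eqref{eq:m-volume} and
\eqref{eq:rewrite},
\[
2\sqrt N\,I\le N\,J(M,\Phi_{\HT})^{(N-1)/N}\le\pi\sqrt e\,\sqrt N\,I .
\]
The result follows from Theorem~\ref{thm:main}, because
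$\frac2{23}>\frac1{12}$ and $\frac32\pi\sqrt e<8$.
\end{proof}

\begin{corollary}[The volume does not determine the Weyl constant]
\label{cor:nonuniversal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Among closed reversible Finsler $N$-manifolds of
Holmes--Thompson volume one, the infimum of $a^\pm(M,\Phi_{\HT})$ is
comparable to $\sqrt N$ and the supremum is comparable to $N$, with
universal constants.
\item Let $N\ge3$. There is no constant $c_N$ such that
$a^+(M,\Phi_{\HT})=c_N\Vol_{\HT}(M)^{(N-1)/N}$ for all smooth
reversible Finsler $N$-tori. The same is true of $a^-$.
\end{enumerate}
\end{corollary}

\begin{proof}
The isoperimetric inequality gives $\iota\ge1$, with equality for
ellipsoids. Ball's reverse isoperimetric inequality \cite{Bal91b}
states that, among symmetric convex bodies, $\iota$ is largest for the
cube. Its value there is $2b_N^{-1/N}$, which is comparable to
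$\sqrt N$. Both extremes occur on flat tori, so (i) follows from
Theorem~\ref{thm:finsler}(i).

For (ii), we use the negative solution of Shephard's problem by Petty
\cite{Pet67} and Schneider \cite{Sch67}. For every $N\ge3$, it provides
centered symmetric convex bodies $K_1,K_2\subset\R^N$ with
\[
\mathcal H^{N-1}(K_1|\nu^\perp)<\mathcal H^{N-1}(K_2|\nu^\perp)
\quad\text{for all }\nu\in S^{N-1},\qquad |K_1|>|K_2| .
\]
The inequalities are strict, so we may take both bodies smooth and
positively curved. They are then the dual unit balls of two smooth flat
Finsler metrics on $\R^N/\mathbb Z^N$. Each $p$-width of the first
metric is at most the corresponding width of the second, although the
first has the larger volume. A constant $c_N$ as in (ii) would be
positive and finite by Theorem~\ref{thm:finsler}(i), which is a
contradiction.
\end{proof}

\subsection{The Busemann--Hausdorff area}

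A centered symmetric convex body $B\subset\R^N$ is \emph{isotropic} if
$|B|=1$ and $\int_B(x\cdot\nu)^2\dd x=L_B^2$ for all unit vectors
$\nu$. Every centered symmetric convex body has an isotropic linear
image, and this defines its isotropic constant $L_B$. Below, $\asymp$
denotes equality up to universal positive factors. We use two facts.
\begin{itemize}[itemsep=2pt]
\item If $B$ is isotropic, then
$\mathcal H^{N-1}(B\cap\nu^\perp)\asymp L_B^{-1}$ for every unit vector
$\nu$. This is Hensley's theorem \cite{Hen80}.
\item We have $L_B\asymp1$. The lower bound is classical, and the upper
bound is the theorem of Klartag and Lehec \cite{KL25}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}(ii)]
Fix $x$. By \eqref{eq:density}, the ratio
\[
\varrho(x)=\frac{N|W_x|^{1/N}}{(b_N/|B_x|)^{(N-1)/N}}
\]
does not depend on the inner product on $T_xM$. Choose the inner
product for which $B_x$ is isotropic. Hensley's theorem gives
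\[
\Phi_{\BH}(x,\nu)\asymp b_{N-1}L_{B_x}|\nu| .
\]
Thus $W_x$ lies between two centered balls whose radii are comparable
to $b_{N-1}L_{B_x}$. Balls are zonoids, so the hypothesis of
Theorem~\ref{thm:main}(ii) holds with a universal $\alpha$.

By Stirling's formula, $b_{N-1}\asymp b_N^{(N-1)/N}$ and
$Nb_N^{1/N}\asymp\sqrt N$. Hence $\varrho(x)\asymp\sqrt N\,L_{B_x}$.
Theorem~\ref{thm:main} and \eqref{eq:rewrite} now give
\begin{equation}\label{eq:BH}
a^\pm(M,\Phi_{\BH})\asymp\sqrt N
\Bigl(\int_ML_{B_x}^{N/(N-1)}\dd\Vol_{\BH}\Bigr)^{(N-1)/N}.
\end{equation}
The assertion follows from $L_{B_x}\asymp1$.
\end{proof}

The derivation of \eqref{eq:BH} does not use \cite{KL25}. Applied to
flat tori, it shows that the upper bound in
Theorem~\ref{thm:finsler}(ii) is equivalent to the boundedness of the
isotropic constants of symmetric convex bodies.

\appendix
\section{Approximation of isotropic measures}\label{app:approx}

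We deduce Proposition~\ref{prop:ball} from the finitely supported
case. Choose finitely supported even measures $\mu_j'$ converging
weakly to $\mu$. The matrices $T_j=\int u\otimes u\dd\mu_j'$ tend to
the identity. For large $j$, let $\mu_j$ be the image of
$|T_j^{-1/2}u|^2\dd\mu_j'$ under the map
$u\mapsto T_j^{-1/2}u/|T_j^{-1/2}u|$. Then $\mu_j$ is isotropic and
finitely supported, and $\mu_j\to\mu$ weakly.

For each $\xi$, the function $u\mapsto\log f(u\cdot\xi)$ is continuous
on the sphere. The integrands in part (i) therefore converge pointwise
in $\xi$, and Fatou's lemma gives (i) for $\mu$. The support functions
of the zonoids generated by $\mu_j$ converge pointwise to $h_Z$. Hence
these zonoids converge to $Z$ in the Hausdorff metric, and their
volumes converge to $|Z|$. This gives (ii).

\begin{thebibliography}{KORW08}
\bibitem[AK09]{AK09} N.~Alon and B.~Klartag, Economical toric spines
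via Cheeger's inequality, \emph{J. Topol. Anal.} 1 (2009).
\bibitem[AT04]{AT04} J.~C.~\'Alvarez Paiva and A.~C.~Thompson, Volumes
on normed and Finsler spaces, in \emph{A Sampler of Riemann--Finsler
Geometry}, MSRI Publ. 50, 2004.
\bibitem[Bal89]{Bal89} K.~Ball, Volumes of sections of cubes and
related problems, in \emph{Geometric Aspects of Functional Analysis},
Lecture Notes in Math. 1376, 1989.
\bibitem[Bal91a]{Bal91a} K.~Ball, Shadows of convex bodies,
\emph{Trans. Amer. Math. Soc.} 327 (1991).
\bibitem[Bal91b]{Bal91b} K.~Ball, Volume ratios and a reverse
isoperimetric inequality, \emph{J. London Math. Soc.} 44 (1991).
\bibitem[CM23]{CM23} O.~Chodosh and C.~Mantoulidis, The $p$-widths of
a surface, \emph{Publ. Math. IH\'ES} 137 (2023).
\bibitem[DH26]{DH26} A.~De Rosa and A.~Halavati, The anisotropic Weyl
law and Grassmannian equidistribution, arXiv:2610.18599.
\bibitem[Gro88]{Gro88} M.~Gromov, Dimension, non-linear spectra and
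width, in \emph{Geometric Aspects of Functional Analysis}, Lecture
Notes in Math. 1317, 1988.
\bibitem[Gro03]{Gro03} M.~Gromov, Isoperimetry of waists and
concentration of maps, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem[Gut09]{Gut09} L.~Guth, Minimax problems related to cup powers
and Steenrod squares, \emph{Geom. Funct. Anal.} 18 (2009).
\bibitem[Hen80]{Hen80} D.~Hensley, Slicing convex bodies---bounds for
slice area in terms of the body's covariance, \emph{Proc. Amer. Math.
Soc.} 79 (1980).
\bibitem[KORW08]{KORW08} G.~Kindler, R.~O'Donnell, A.~Rao and
A.~Wigderson, Spherical cubes and rounding in high dimensions,
\emph{Proc. 49th IEEE FOCS}, 2008.
\bibitem[KL25]{KL25} B.~Klartag and J.~Lehec, Affirmative resolution
of Bourgain's slicing problem using Guan's bound, \emph{Geom. Funct.
Anal.} 35 (2025).
\bibitem[Led94]{Led94} M.~Ledoux, A simple analytic proof of an
inequality by P.~Buser, \emph{Proc. Amer. Math. Soc.} 121 (1994).
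\bibitem[Lew78]{Lew78} D.~R.~Lewis, Finite dimensional subspaces of
$L_p$, \emph{Studia Math.} 63 (1978).
\bibitem[LMN18]{LMN18} Y.~Liokumovich, F.~C.~Marques and A.~Neves,
Weyl law for the volume spectrum, \emph{Ann. of Math.} 187 (2018).
\bibitem[MN21]{MN21} F.~C.~Marques and A.~Neves, Morse index of
multiplicity one min-max minimal hypersurfaces and topology,
\emph{Adv. Math.} 378 (2021).
\bibitem[Nao24]{Nao24} A.~Naor, \emph{Extension, Separation and
Isomorphic Reverse Isoperimetry}, Mem. Eur. Math. Soc., 2024.
\bibitem[Pet61]{Pet61} C.~M.~Petty, Surface area of a convex body
under affine transformations, \emph{Proc. Amer. Math. Soc.} 12 (1961).
\bibitem[Pet67]{Pet67} C.~M.~Petty, Projection bodies, in \emph{Proc.
Colloquium on Convexity (Copenhagen, 1965)}, 1967.
\bibitem[Sch67]{Sch67} R.~Schneider, Zu einem Problem von Shephard
\"uber die Projektionen konvexer K\"orper, \emph{Math. Z.} 101 (1967).
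\end{thebibliography}

\end{document}
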